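\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\bar{k}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Hyperelliptic Jacobians and the icosahedron]{Rational torsion on hyperelliptic Jacobians and the icosahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of Levin and Gillibert--Levin asks how large the rank of the rational $n$-torsion of a hyperelliptic Jacobian can be. Over a number field chosen independently of $n$, the best published bound valid for all $n$ is $2$, and it goes back to Yamamoto's work of 1970. We raise this bound to $5$. For every $n$ we write down a hyperelliptic curve whose Jacobian has a subgroup $(\Z/n\Z)^5$ of points rational over $\Q(\mu_5)$. When $n$ is odd, such curves exist over every totally imaginary number field containing $\sqrt5$. The torsion points are pull-backs of the Poincar\'e bundle of an elliptic curve, and there are five of them because of the symmetries of the icosahedron.
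\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a number field and let $X/k$ be a hyperelliptic curve, by which we mean a curve of genus at least $2$ with a $k$-morphism of degree $2$ onto $\PP^1_k$. Given an integer $n>1$, write $\rk_n\Jac(X)(k)$ for the largest $r$ such that $(\Z/n\Z)^r$ embeds in the Mordell--Weil group of the Jacobian of $X$. Set
$$
r(k,n):=\sup_X\,\rk_n\Jac(X)(k),\qquad r(k):=\inf_{n>1}\,r(k,n),
$$
where $X$ runs over the hyperelliptic curves of all genera over $k$.

Differences of Weierstrass points show that $r(k,2)$ is infinite. For an odd prime $p$, Levin \cite{Le} and Gillibert and Levin \cite{GL1} ask whether
\begin{equation}\label{question}
r(\Q,p)\stackrel{?}{=}\infty.
\end{equation}
This is the geometric counterpart of the problem of finding quadratic fields whose class group has large $p$-rank; see \cite{GL2} and \cite{KL} for the passage from one problem to the other. If $k$ may grow with $n$, then any rank can be reached by adjoining torsion points. The difficulty lies in keeping the field fixed, and this is what $r(k)$ measures.

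For very small $n$ there are special constructions, such as those of Craig for $n=3$ and of Mestre for $n=5$ (cf.\ \cite{GL2}, \cite{LYW}, \cite{Me}). For general $n$ one has the following geometric form, given in \cite[Lemma 3.3]{GL1}, of a construction of Yamamoto \cite{Ya}.

\begin{theorem}\label{known}
Let $c\in\Q\setminus\{0,\pm1\}$ and $n\geq3$. The Jacobian of the curve
$$
y^2=x^{2n}-(1+c^2)x^n+c^2
$$
has a subgroup $(\Z/n\Z)^2$ of rational points. Consequently $r(k)\geq 2$ for every number field $k$.
\end{theorem}

As far as we know, no published construction improves on this bound over any number field. Well short of \eqref{question}, one is thus led to ask:
\begin{itemize}
\item Is there a number field $k$ with $r(k)>2$?
\item If so, can the curves be written down, uniformly in $n$?
\end{itemize}

We answer both questions in the affirmative. To state the result, consider the elliptic curve
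\begin{equation}\label{E}
y^2=x^3+x^2-x,
\end{equation}
and for $N\geq1$ let $\lambda_N\in\Q(x)$ be the rational function of degree $N^2$ such that $x(NP)=\lambda_N(x(P))$ on this curve. Put
$$
\Phi(x):=\frac{x^{10}+11x^5-1}{x^2+x-1}=x^8-x^7+2x^6-3x^5+5x^4+3x^3+2x^2+x+1.
$$

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Let $N\geq1$ and $n=N/\gcd(N,16)$. The hyperelliptic curve
$$
X_N:\quad v^2=-\Phi(\lambda_N(x))
$$
has genus $4N^2-1$, and $\Jac(X_N)(\Q(\mu_5))$ contains $(\Z/n\Z)^5$.

\item[(ii)] Let $n$ be odd. There is a curve of genus $4n^2-1$ over $\Q(\sqrt5)$ which is a double cover of a conic and whose Jacobian has a subgroup $(\Z/n\Z)^5$ of points rational over $\Q(\sqrt5)$. It is hyperelliptic over every totally imaginary number field containing $\sqrt5$.
\end{enumerate}
\end{theorem}

Taking $N=16n$ in (i), we find in particular that
$$
r(\Q(\mu_5))\geq5 .
$$
We do not settle \eqref{question}, nor its analogue over any other number field. The five classes depend on an action of the icosahedral group on a conic, and such a conic has no real point. For this reason the theorem gives no information on $r(\Q)$ or on class groups of quadratic number fields.

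The curves of Theorem \ref{known} are obtained from a fixed double cover of the line by pulling back along $x\mapsto x^n$. We use instead multiplication by $N$ on an elliptic curve $E$. Two morphisms $\varphi,\psi$ from a curve $C$ to $E$ define a class $\pair\varphi\psi\in\Pic(C)$, the pull-back of the Poincar\'e bundle, which is additive in each variable. If this class has finite order, then so has $\pair{\varphi/N}{\psi}$ on the cover of $C$ where $\varphi$ becomes divisible by $N$. The main point is to find a fixed configuration in which $\pair\varphi\psi$ has finite order for five independent maps $\psi$.

Several ingredients come from elsewhere. The class $\pair\varphi\psi$ is the function field version of the ideal class pairing of Mazur and Tate \cite{MT}. Restrictions of the Poincar\'e bundle to a curve are the Chow--Heegner points of \cite{DRS}, and their trivialisations are the basis of the geometric quadratic Chabauty method \cite{EL}. Forcing such classes to vanish by means of automorphisms, as we do in Lemma \ref{genuszero}, is a familiar device, used systematically in \cite{QZ}. Maps from hyperelliptic curves to $E$ built from M\"obius transformations between sets of branch points appear in work of Rubin and Silverberg \cite{RS}. Finally, it is well known that the Jacobian of the icosahedral curve of genus $5$ is isogenous to a fifth power (cf.\ \cite{Pa}); we include the argument because we need its field of definition.

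\section{The Poincar\'e pairing and division covers}

Throughout, $k$ is a number field with algebraic closure $\kb\subset\mathbb C$. Curves are smooth, projective and geometrically connected. The Picard group of a curve is always taken over $\kb$ and written additively.

\subsection{The pairing}

Let $E$ be an elliptic curve with origin $O$ and let $Z$ be a curve. For morphisms $\varphi,\psi:Z\to E$ define
$$
\pair\varphi\psi:=(\varphi+\psi)^*\cO_E(O)-\varphi^*\cO_E(O)-\psi^*\cO_E(O)\in\Pic(Z).
$$
We shall use the following properties.
\begin{itemize}
\item The pairing is symmetric, and it is additive in each variable by the theorem of the cube \cite[\S6]{Mu}.
\item It commutes with pull-back along morphisms $Z'\to Z$.
\item If $\varphi$ and $\psi$ are defined over $k$ and $\pair\varphi\psi$ has finite order, then $\pair\varphi\psi\in\Jac(Z)(k)$.
\item For a constant map $T\in E(\kb)$ one has $\pair T\psi=\psi^*\cO_E((-T)-(O))$.
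\end{itemize}

Here are two situations, both over $\kb$, in which the pairing has finite order.

\begin{lemma}\label{genuszero}
Let $\iota,\tau$ be involutions of $Z$ such that
$$
\varphi\iota=\varphi,\qquad \psi\iota=-\psi,\qquad \varphi\tau=-\varphi,\qquad \psi\tau=-\psi .
$$
If $Z/\tau$ has genus $0$, then $2\pair\varphi\psi=0$.
\end{lemma}

\begin{proof}
Put $L=\pair\varphi\psi$. Then $\iota^*L=-L$, so $L$ has degree $0$. Moreover $\tau^*L=L$, so $2L=q^*q_*L$, where $q:Z\to Z/\tau$ is the quotient map. The class $q_*L$ has degree $0$ on a curve of genus $0$, hence vanishes.
\end{proof}

\begin{lemma}\label{dilation}
Let $E$ be given by $y^2=p(\xi)$, where $p$ is a cubic polynomial with $p(0)=0$, and let $\mu\in\kb\setminus\{0,1\}$. Suppose that $\varphi=(\xi,y)$ and $\psi=(\mu\xi,z)$ for functions $\xi,y,z$ on $Z$, with $\xi$ non-constant. Then $2\pair\varphi\psi=0$.
\end{lemma}

\begin{proof}
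Since $\cO_E(O)$ is symmetric,
$$
2\pair\varphi\psi=\pair\varphi\psi-\pair{\varphi}{-\psi}=(\varphi+\psi)^*\cO_E(O)-(\varphi-\psi)^*\cO_E(O).
$$
We show that the divisors $(\varphi\pm\psi)^*(O)$ are defined and equal. At a point of $Z$ where $\varphi=\mp\psi$ we have $\xi=\mu\xi$ in $\PP^1$, so that $\xi\in\{0,\infty\}$. Conversely, at a zero or pole of $\xi$ the maps $\varphi$ and $\psi$ take the same value, which is $(0,0)$ or $O$. Thus $\varphi+\psi$ and $\varphi-\psi$ both take the value $O$ exactly at the zeros and poles of $\xi$. In particular they are non-constant.

Let $\eta=d\xi/y$ be the invariant differential of $E$. Then
$$
(\varphi\pm\psi)^*\eta=\Bigl(1\pm\frac{\mu y}{z}\Bigr)\varphi^*\eta,\qquad\Bigl(\frac{\mu y}{z}\Bigr)^2=\frac{\mu^2p(\xi)}{p(\mu\xi)}.
$$
The last function equals $\mu$ at the zeros of $\xi$ and $\mu^{-1}$ at its poles. As $\mu\neq1$, both functions $1\pm\mu y/z$ are units at these points. Hence $\varphi+\psi$ and $\varphi-\psi$ have the same ramification index there, namely that of $\varphi$.
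\end{proof}

\subsection{Division covers}\label{setup}

Let $Y/k$ be a curve of genus $0$, and let $S\subset\Omega\subset Y(\kb)$ be Galois stable sets of $4$ and $12$ points respectively. Choose $f,F\in k(Y)^\times$ having odd order exactly at the points of $S$ and of $\Omega$ respectively. Such functions exist: $Y$ has a rational divisor $D_0$ of degree $2$, and $S-2D_0$ and $\Omega-6D_0$ are principal. Consider the double covers
$$
B:\ y^2=f,\qquad H:\ z^2=F
$$
of $Y$, which have genus $1$ and $5$. Their covering involutions will be written $P\mapsto P^*$. Let $C$ be the curve with function field $k(Y)(y,z)$. It carries the involutions
$$
\iota:(y,z)\mapsto(y,-z),\qquad\tau:(y,z)\mapsto(-y,-z).
$$

Put $E=\Jac(B)$, and let $\beta:B\to E$ be one of the following unramified coverings:
\begin{enumerate}
\item[(a)] $\beta(P)=[P-P_0]$, of degree $1$, if a point $P_0\in B(k)$ above $S$ is given;
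\item[(b)] $\beta(P)=[P-P^*]$, of degree $4$.
\end{enumerate}
In both cases $\beta(P^*)=-\beta(P)$, and over $\kb$ the second map is twice the first. Let $\varphi:C\to E$ be the composite of $C\to B$ with $\beta$. To a homomorphism $u:\Jac(H)\to E$ attach the morphism
$$
\psi_u:H\longrightarrow E,\qquad \psi_u(P)=u([P-P^*]),
$$
which we also regard as a morphism on $C$. It is additive in $u$, and
\begin{equation}\label{signs}
\varphi\iota=\varphi,\qquad\psi_u\iota=-\psi_u,\qquad\varphi\tau=-\varphi,\qquad\psi_u\tau=-\psi_u.
\end{equation}

Fix $N\geq1$ prime to $\deg\beta$. Let $B_N\to B$ and $\pi:C_N\to C$ be the pull-backs of $[N]:E\to E$ along $\beta$ and $\varphi$. The projection $\varphi_N:C_N\to E$ satisfies $N\varphi_N=\varphi\pi$. As $N$ is prime to $\deg\beta$, the cover $B_N$ is geometrically connected. So is $C_N$, being a ramified double cover of $B_N$. The involution $(\tau,[-1])$ of $C_N$, which we denote by $\tau_N$, also acts on $B_N$. Set
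$$
X_N:=C_N/\tau_N,\qquad Y_N:=B_N/\tau_N .
$$

\begin{lemma}\label{genus}
The curve $Y_N$ has genus $0$ and maps to $Y$ with degree $N^2$. The curve $X_N$ is the double cover of $Y_N$ given by $v^2=F/f$, and it has genus $4N^2-1$.
\end{lemma}

\begin{proof}
The curve $B_N$ has genus $1$ and $\tau_N$ acts by $-1$ on its regular differentials, whence the first assertion. The function $v=z/y$ generates $k(C_N)$ over $k(B_N)$ and is fixed by $\tau_N$, so $k(X_N)=k(Y_N)(v)$. The map $B_N\to Y$, and therefore also $Y_N\to Y$, is unramified outside $S$. Since $F/f$ has odd order exactly on $\Omega\setminus S$, the cover $X_N\to Y_N$ has $8N^2$ branch points.
\end{proof}

\begin{proposition}\label{torsion}
Let $r$ be the rank of $\Lambda=\Hom_k(\Jac(H),E)$, and assume that $\pair\varphi{\psi_u}\in\Pic(C)$ has finite order for all $u\in\Lambda$. Then $\Jac(X_N)(k)$ contains $(\Z/n\Z)^r$, where $n=N/\gcd(N,16)$.
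\end{proposition}

\begin{proof}
Let $q:C_N\to X_N$ be the quotient map, and for $u\in\Lambda$ put
$$
L(u)=\pair{\varphi_N}{\psi_u\pi}\in\Pic(C_N),\qquad D(u)=q_*L(u)\in\Pic(X_N).
$$
These classes are defined over $k$ and additive in $u$. They have finite order, because $N\cdot L(u)=\pi^*\pair\varphi{\psi_u}$. Hence $D(\Lambda)$ is a finite subgroup of $\Jac(X_N)(k)$. A finite abelian group contains a copy of each of its quotients, so it is enough to prove that $\ker D\subset n\Lambda$.

Suppose that $D(u)=0$. The involution $\tau_N$ changes the sign of both $\varphi_N$ and $\psi_u\pi$, so it fixes $L(u)$, and $2L(u)=q^*D(u)=0$. A point $T\in E[N]$ acts on $C_N$ by a deck transformation $t_T$ of $\pi$ with $\varphi_Nt_T=\varphi_N+T$. Therefore
$$
0=t_T^*(2L(u))-2L(u)=\pi^*M,\qquad\mbox{where }M=2\pair T{\psi_u}\in\Pic(C).
$$
Over $\kb$, the sheaf $\pi_*\cO_{C_N}=\varphi^*[N]_*\cO_E$ is a direct sum of line bundles of degree $0$ pulled back along $\varphi$. As $M$ has degree $0$ and $M\otimes\pi_*\cO_{C_N}$ has a non-zero section, $M$ is the inverse of one of these summands. In particular $\iota^*M=M$. But $\iota^*M=-M$ by \eqref{signs}, and so $4\pair T{\psi_u}=0$ on $C$. Pushing forward along the double cover $C\to H$ gives
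\begin{equation}\label{eight}
8\pair T{\psi_u}=0\quad\mbox{in }\Pic(H),\qquad\mbox{for all }T\in E[N].
\end{equation}

If $W\in H(\kb)$ is a Weierstrass point, then $[P-P^*]=2[P-W]$. Thus $\psi_u$ is the composite of an Abel--Jacobi map with $2u$. It follows that $\pair T{\psi_u}=\pm2u^\vee(T)$, where $u^\vee:E\to\Jac(H)$ is the dual homomorphism. By \eqref{eight}, $16u^\vee$ kills $E[N]$, so it is divisible by $N$ in $\Hom_k(E,\Jac(H))$. Hence $16u\in N\Lambda$. As $\Lambda$ is free, $u\in n\Lambda$.
\end{proof}

\section{Tetrahedral and icosahedral curves}

We keep the notation of \S\ref{setup}.

\subsection{Tetrahedral configurations}

Call the pair $(S,\Omega)$ \emph{tetrahedral} if there is a subgroup $A\simeq A_4$ of $\Aut(Y_{\kb})$ such that $\Omega$ is an orbit of $A$ and $S$ is an orbit of the normal four-group $V\subset A$. Let $\omega$ be a primitive cube root of unity. For $w\in\kb$ with $w^3\neq0,1$, define the following double covers of the $t$-line:
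\begin{align*}
E_*&:\ y_*^2=(t^3-1)(t-w),\\
E_j&:\ z_j^2=(t^3-w^3)(t-\omega^j)\qquad(j=0,1,2),\\
H'&:\ z'^2=(t^3-w^3)(t^3-1).
\end{align*}
We take the point above $t=w$ as the origin of $E_*$ and of each $E_j$.

\begin{lemma}\label{tetra}
Assume that $(S,\Omega)$ is tetrahedral. There exist $t\in\kb(Y)$ and $w$ as above such that, over $\kb$:
\begin{enumerate}
\item There is a map $B\to E_*$ over the $t$-line which, under an isomorphism of elliptic curves $E_*\simeq E$, becomes $P\mapsto[P-P^*]$.
\item There are maps from $H$ to $E_0,E_1,E_2,H'$ over the $t$-line, compatible with the covering involutions, which induce an isogeny
$$
\Jac(H)\longrightarrow E_0\times E_1\times E_2\times\Jac(H').
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a coordinate $t$ on $Y/V$ on which a generator of $A/V$ acts by $t\mapsto\omega t$. The three branch points of $Y\to Y/V$ correspond to the three involutions in $V$, so they are permuted cyclically. After scaling $t$ they are $1,\omega,\omega^2$. The set $\Omega$ consists of three free $V$-orbits, which are also permuted cyclically. If $S$ is the fibre above $w$, then $\Omega$ is the preimage of $\{w,\omega w,\omega^2w\}$, and $w^3\neq0,1,\infty$.

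The quotients $(t-\omega^i)/(t-\omega^j)$ have even divisors on $Y$, so they are squares in $\kb(Y)$. By comparing degrees, their square roots generate $\kb(Y)$ over $\kb(t)$. Looking again at divisors, we have modulo squares of $\kb(Y)^\times$
$$
f\equiv(t^3-1)(t-w),\qquad F\equiv(t^3-w^3)(t-\omega^j)\equiv(t^3-w^3)(t^3-1).
$$
This provides the maps in the statement. It also shows that $B$ and $H$ are Galois covers of the $t$-line with group $(\Z/2\Z)^3$.

Take a point above $S$ as the origin of $B$. Then $B\to E_*$ is an isogeny with kernel $(\Z/2\Z)^2$. So it is multiplication by $2$ followed by an isomorphism, which gives (1). The regular differentials on $E_0,E_1,E_2,H'$ pull back to four distinct eigenspaces for the Galois group of $H$ over the $t$-line. Their dimensions add up to $1+1+1+2=5$, the genus of $H$, and (2) follows.
\end{proof}

\begin{lemma}\label{mobius}
For each $j$ there are a coordinate $\xi$ on the $t$-line, a cubic polynomial $p$ with $p(0)=0$, and $\mu\in\kb\setminus\{0,1\}$, such that $E_*$ and $E_j$ are the double covers
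$$
y^2=p(\xi)\qquad\mbox{and}\qquad z^2=p(\mu\xi),
$$
with their origins at $\xi=\infty$. In particular $\theta_j:(\xi,z)\mapsto(\mu\xi,z)$ is an isomorphism $E_j\to E_*$.
\end{lemma}

\begin{proof}
The branch loci of $E_*$ and $E_j$ are
$$
S_*=\{w,1,\omega,\omega^2\},\qquad S_j=\{\omega^j,w,\omega w,\omega^2w\}.
$$
The involution $t\mapsto\omega^jw/t$ maps $S_j$ onto $S_*$ and exchanges their two common points $w$ and $\omega^j$. Every double transposition of four points of $\PP^1$ is induced by a M\"obius transformation, so there is also one which preserves $S_*$ and exchanges $w$ and $\omega^j$. The composite $\sigma$ of the two maps $S_j$ onto $S_*$ and fixes $w$ and $\omega^j$. It is not the identity, since $S_j\neq S_*$. In the coordinate $\xi=(t-\omega^j)/(t-w)$ it is therefore $\xi\mapsto\mu\xi$ with $\mu\neq0,1$. Take for $p$ a cubic whose roots are the three finite values of $\xi$ on $S_*$.
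\end{proof}

\subsection{The icosahedron}\label{ico}

Suppose now that $\Aut_k(Y)$ contains a subgroup $G\simeq A_5$. Each of the six subgroups of order $5$ of $G$ fixes a Galois stable pair of points of $Y(\kb)$. These twelve points form the unique $G$-orbit of length $12$, which we take for $\Omega$. By a \emph{rectangle} we mean the union of two of the six pairs.

Over $\kb$ all such groups are conjugate to the one described by Klein \cite[Part I, Ch.\ 2]{Kl}. In that model $Y=\PP^1$, and $\Omega$ consists of $\infty$ and the roots of $x(x^{10}+11x^5-1)$. That is,
\begin{equation}\label{klein}
\Omega=\{0,\infty\}\cup\varepsilon\mu_5\cup(-\varepsilon^{-1})\mu_5,\qquad\varepsilon=\frac{\sqrt5-1}2 .
\end{equation}
These are the vertices of a regular icosahedron on the Riemann sphere, and the six pairs are the pairs of antipodal vertices. Thus $\{0,\infty,\varepsilon,-\varepsilon^{-1}\}$ is a rectangle. It is the branch locus of the curve \eqref{E}. Since $G$ permutes a set of twelve points of $\PP^1(\Q(\mu_5))$, it is contained in $\mathrm{PGL}_2(\Q(\mu_5))$.

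\begin{lemma}\label{rectangle}
If $S$ is a rectangle, then $(S,\Omega)$ is tetrahedral and $\End_{\kb}(E)=\Z$.
\end{lemma}

\begin{proof}
Let $A\simeq A_4$ be a subgroup of $G$. Points of $\Omega$ have stabilisers of order $5$ in $G$, so $A$ acts freely on $\Omega$, hence simply transitively. The element of $A$ sending a point to the other point of its pair preserves that pair. Its square has a fixed point in $\Omega$, so it is an involution and lies in $V$. Every $V$-orbit in $\Omega$ is therefore a rectangle.

The group $G$ permutes the six pairs as $\mathrm{PSL}_2(\mathbb F_5)$ permutes $\PP^1(\mathbb F_5)$, so it is transitive on rectangles. This proves the first assertion. It also shows that $E$ has the same $j$-invariant as \eqref{E}. That invariant is $2^{14}/5$, which is not an integer, so $E$ has no complex multiplication.
\end{proof}

\begin{lemma}\label{fifth}
The Jacobian of $H$ is isogenous over $k$ to the fifth power of an elliptic curve.
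\end{lemma}

\begin{proof}
Over $\kb$, write $H$ as $z^2=F_{12}(x_0,x_1)$, where $F_{12}$ is a binary form of degree $12$ and $z$ has weight $6$. The preimage of $G$ in $\mathrm{SL}_2(\kb)$ is a perfect group, so it fixes $F_{12}$. Let it act on $H$ by fixing $z$. The element $-1$ acts trivially, and we obtain a lift to $H$ of the action of $G$ on $Y$. Two lifts differ by a homomorphism $G\to\{\pm1\}$, so the lift is unique, and it is therefore defined over $k$.

The regular differentials of $H$ are the forms $Q(x_0,x_1)(x_0\,dx_1-x_1\,dx_0)/z$ with $Q$ a binary quartic. They afford the irreducible representation of $A_5$ of dimension $5$. This representation is realisable over $\Q$, being the complement of the trivial one in the permutation representation of degree $6$. Endomorphisms of $\Jac(H)$ act faithfully on differentials, so the image of $\Q[G]$ in $\End_k(\Jac(H))\otimes\Q$ is a matrix algebra $M_5(\Q)$ containing the identity. As $\Jac(H)$ has dimension $5$, the lemma follows.
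\end{proof}

\section{Proof of the main theorem}

We first verify the assumption of Proposition \ref{torsion}.

\begin{theorem}\label{vanishing}
Assume that $(S,\Omega)$ is tetrahedral and that $\End_{\kb}(E)=\Z$. Then $\pair\varphi{\psi_u}\in\Pic(C)$ has finite order for every $u\in\Hom_{\kb}(\Jac(H),E)$.
\end{theorem}

\begin{proof}
We work over $\kb$. Doubling $\varphi$ does not affect the statement, so we may take $\beta$ as in (b). By Lemma \ref{tetra}(1) we may then identify $E$ with $E_*$, and $\varphi$ with the map $C\to E_*$ over the $t$-line. By Lemma \ref{tetra}(2), a non-zero multiple of $u$ is a sum of homomorphisms, each of which factors through $\Jac(H')$ or through one of the $E_j$. By additivity it suffices to treat these two cases.

Suppose that $u$ factors through $\Jac(H')$. Then $\psi_u$ factors through $H'$, and it changes sign under the covering involution of $H'$. Both $\varphi$ and $\psi_u$ thus factor through the curve $Z$ with function field $\kb(t,y_*,z')$. The involutions
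$$
(y_*,z')\mapsto(y_*,-z'),\qquad(y_*,z')\mapsto(-y_*,-z')
$$
of $Z$ satisfy the sign conditions of Lemma \ref{genuszero}. The quotient by the second one is generated over $\kb(t)$ by $z'/y_*$, and
$$
(z'/y_*)^2=t^2+wt+w^2 .
$$
This quotient has genus $0$, so $2\pair\varphi{\psi_u}=0$.

Suppose that $u$ factors through $E_j$. Then $\psi_u$ is the composite of $C\to E_j$ with a homomorphism $E_j\to E_*$. Since $\End(E_*)=\Z$, that homomorphism is an integer multiple of the isomorphism $\theta_j$ of Lemma \ref{mobius}. In the coordinates of that lemma $\varphi=(\xi,y)$ and $\theta_j=(\mu\xi,z)$. Lemma \ref{dilation} gives $2\pair\varphi{\theta_j}=0$ on $C$, and hence $2\pair\varphi{\psi_u}=0$.
\end{proof}

We now deduce Theorem \ref{main}. In the setting of \S\ref{ico}, let $S$ be a rectangle. By Lemma \ref{rectangle} and Theorem \ref{vanishing}, Proposition \ref{torsion} applies. By Lemmas \ref{rectangle} and \ref{fifth},
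\begin{equation}\label{rankfive}
\Lambda=\Hom_k(\Jac(H),E)\quad\mbox{has rank }5\mbox{ as soon as it is non-zero.}
\end{equation}

For part (i), take $k=\Q(\mu_5)$, Klein's model \eqref{klein}, and
$$
f=x(x^2+x-1),\qquad F=-x(x^{10}+11x^5-1).
$$
Then $B=E$ is the curve \eqref{E}, and we take for $\beta$ the identity, as in (a). Every $N$ is allowed, $B_N$ is $E$, and $Y_N\to Y$ is the map $\lambda_N$. As $F/f=-\Phi$, Lemma \ref{genus} shows that $X_N$ is the curve of the theorem and gives its genus.

It remains to see that $\Lambda\neq0$. Let $E'$ be the elliptic curve $W^2=U(U^2-11U-1)$. The formula $(U,W)=(-x^5,x^2z)$ defines a non-constant map $H\to E'$ over $\Q$. The formula
$$
(U,W)=\left(\frac{x(x+1)^2}{(x-1)^2},\ \frac{(x+1)(x^2-4x-1)}{(x-1)^3}\,y\right)
$$
defines an isogeny $E\to E'$ over $\Q$, in view of the identity
$$
x^2(x+1)^4-11x(x^2-1)^2-(x-1)^4=(x^2+x-1)(x^2-4x-1)^2 .
$$
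Hence $\Lambda\neq0$, and (i) follows from \eqref{rankfive} and Proposition \ref{torsion}.

For part (ii), take $k=\Q(\sqrt5)$ and let $Y$ be the conic $x_1^2+x_2^2+x_3^2=0$. The cyclic permutations of $(0,\pm1,\pm\varepsilon)$ are the vertices of a regular icosahedron. Its rotation group $G\simeq A_5$ therefore lies in $\mathrm{SO}_3(k)$ and acts faithfully on $Y$. Choose a rectangle $S$ and functions $f,F$ as in \S\ref{setup}. Take $\beta$ as in (b) and $N=n$, which is permitted because $n$ is odd.

By Lemma \ref{fifth}, $\Jac(H)$ is $k$-isogenous to $(E'')^5$ for some elliptic curve $E''/k$. Lemmas \ref{tetra} and \ref{mobius} show that $E''$ is isogenous to $E$ over $\kb$. Thus $\Hom_{\kb}(E'',E)$ is infinite cyclic, and the Galois group acts on it through the character of $k(\sqrt c)/k$ for some $c\in k^\times$. Replacing $F$ by $cF$ twists $\Jac(H)$ by this character, so we may assume that $\Lambda\neq0$. By \eqref{rankfive}, Proposition \ref{torsion} and Lemma \ref{genus}, the curve $X_n$ is a double cover of the conic $Y_n$, it has genus $4n^2-1$, and $\Jac(X_n)(k)$ contains $(\Z/n\Z)^5$.

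Finally, let $k'$ be a totally imaginary number field containing $k$. The quaternion algebra $(-1,-1)$ splits at every finite place of $k$, because $2$ is inert in $k$. It therefore splits over $k'$, that is, $Y(k')\neq\emptyset$. The fibre of $Y_n\to Y$ above a $k'$-point is a $k'$-rational divisor of odd degree $n^2$. Hence $Y_n\simeq\PP^1$ over $k'$, and $X_n$ is hyperelliptic over $k'$. \qed

\end{document}
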